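\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\hj}{\hat\jmath}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of convergence to Brakke flow]{A short proof of convergence to
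Brakke flow for the parabolic Ginzburg-Landau equation with infinite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K45, 35Q56, 53E10}
\keywords{Ginzburg-Landau, clearing-out, Brakke flow, infinite energy}

\begin{abstract}
We give a short proof of a theorem of D.~Côte and R.~Côte, which extends work of
Bethuel, Orlandi and Smets: under a uniformly local logarithmic bound on the initial
energy, the limiting energy of the parabolic Ginzburg-Landau equation is the sum of a
diffuse part, governed by the heat equation, and a Brakke flow of codimension two. The
clearing-out theorem is deduced from a heat equation for the truncated current. Hodge
decompositions, refined Jacobian estimates and Young measures are not needed. The proof
also shows that the vorticity set is rectifiable at every positive time.
\end{abstract}

\maketitle

\section{Introduction}

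Let $d\ge2$ and $0<\e<1$. This paper is about the limit $\e\to0$ of the solutions
$u_\e:\R^d\times[0,+\infty)\to\mathbb C$ of
\begin{equation}\label{pgl}\tag{PGL$_\e$}
\p_tu_\e-\Delta u_\e=\frac1{\e^2}u_\e(1-|u_\e|^2),\qquad u_\e(\cdot,0)=u_\e^0 .
\end{equation}
The equation is the gradient flow of the energy with density
\[
e_\e(u)=\frac{|\nabla u|^2}2+V_\e(u),\qquad V_\e(u)=\frac{(1-|u|^2)^2}{4\e^2}.
\]
A vortex carries an energy of order $|\ln\e|$ per unit of $(d-2)$-dimensional area, so
vortices are detected by the measures
\[
\mu_\e^t=\frac{e_\e(u_\e)(x,t)}{|\ln\e|}\,dx .
\]

For well-prepared data, Lin \cite{Lin} and Jerrard and Soner \cite{JS1} showed that these
measures concentrate on a mean curvature flow, as long as that flow is smooth. Ambrosio
and Soner \cite{AS} obtained a Brakke flow for all times, assuming a lower bound on the
density of the limit. Such a bound comes from a clearing-out theorem, which was proved by
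Lin and Rivière \cite{LR2} for $d=3$, by Wang \cite{Wa} for $d=4$, and by Bethuel,
Orlandi and Smets \cite{BOS1} in general. The last paper describes the limit under the
sole assumption that the total initial energy is $O(|\ln\e|)$; see \cite{BOS2} for the
plane and Colinet \cite{Col} for closed manifolds.

A straight filament or a lattice of vortices has infinite energy. To include such data,
D.~Côte and R.~Côte \cite{CC} assume only that
\begin{equation}\label{H}\tag{$H_1$}
u^0_\e\in L^\infty(\R^d),\qquad
\int_{B(x,1)}e_\e(u_\e^0)\le M_0|\ln\e|\quad\text{for all }x\in\R^d
\text{ and all }\e .
\end{equation}
Our purpose is to give a short, complete proof of their results
\cite[Theorems 1.1--1.3]{CC}. Under \eqref{H}, every sequence $\e\to0$ has a subsequence
along which $\mu_\e^t\rightharpoonup\mu_*^t$ for all $t\ge0$
(Section~\ref{sec:slices}). The three statements below refer to any such subsequence. The
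first gives the structure of the limit; $\omega_k$ is the volume of the unit ball
of~$\R^k$.

\begin{thm}\label{thA}
Let $u_\e$ solve \eqref{pgl} with data satisfying \eqref{H}. There are a set
$\Sigma_\mu\subset\R^d\times(0,+\infty)$, with time slices $\Sigma_\mu^t$, and a smooth
real function $\Phi_*$ on $\R^d\times(0,+\infty)$ with the following properties.
\begin{enumerate}
\item $\Sigma_\mu$ is closed in $\R^d\times(0,+\infty)$, and $|u_\e|\to1$ locally
uniformly on its complement.
\item $\cH^{d-2}(\Sigma_\mu^t\cap B(x,1))\le C(d)(1+t)M_0$ for all $t>0$ and $x\in\R^d$.
\item $\p_t\Phi_*=\Delta\Phi_*$ on $\R^d\times(0,+\infty)$.
\item For every $t>0$, the density
$\Theta_*(x,t)=\lim_{r\to0}\mu_*^t(B(x,r))/(\omega_{d-2}r^{d-2})$ exists for
$\cH^{d-2}$-a.e.\ $x$, it is a bounded function of $x$, and
\[
\mu_*^t=|\nabla\Phi_*|^2(\cdot,t)\,\cH^d+\nu_*^t,\qquad
\nu_*^t=\Theta_*(\cdot,t)\,\cH^{d-2}\llcorner\Sigma_\mu^t .
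\]
\item $\Sigma_\mu^t$ is $(d-2)$-rectifiable for every $t>0$. There is $\eta_*>0$,
depending only on $d$, such that for all $t$ outside a countable set,
$\Theta_*(x,t)\ge\eta_*$ for $\cH^{d-2}$-a.e.\ $x\in\Sigma_\mu^t$.
\end{enumerate}
\end{thm}

The second gives the motion of the concentrated part.

\begin{thm}\label{thB}
The family $(\nu_*^t)_{t>0}$ is a Brakke flow (Definition~\ref{def:brakke}).
\end{thm}

The third says that planar vortices may lose mass or disappear, but cannot move.

\begin{thm}\label{thC}
Let $d=2$. There is a set $\{b_i\}\subset\R^2$, independent of time and with at most
$CM_0$ points in any unit disc, which contains $\Sigma_\mu^t$ for all $t>0$. The sets
$\Sigma_\mu^t$ are non-increasing in $t$, and $\nu_*^t=\sum_i\sigma_i(t)\delta_{b_i}$
with non-increasing functions $\sigma_i\ge0$.
\end{thm}

Item (5) is slightly stronger than in \cite{CC}, where rectifiability is obtained for
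almost every $t$ and the lower bound depends on $t$. The bound in (2) is written $CM_0$
in \cite{CC}. It is derived there from a mass bound containing the factor $1+t$, which we
display; Remark~\ref{nb:time} explains why the constant has to depend on time.

\medskip

The proofs in \cite{CC,Col} follow \cite{BOS1} and refer to it for several long
arguments. That scheme has four main parts: a clearing-out theorem
\cite[pp.~67--99]{BOS1}, based on a Hodge decomposition on well-chosen time slices and on
the Jacobian estimates of \cite{JS2}; pointwise energy bounds away from the vortices; a
second Hodge decomposition, in space-time, which produces $\Phi_*$; and the theory of
\cite{AS}. We replace them as follows.

\begin{itemize}
\item We apply the heat operator directly to a truncation of the current
$u\times\nabla u$. The monotonicity formula controls all the source terms, because it
bounds the heat potential of $V_\e$. This gives a decay estimate
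(Lemma~\ref{lem:decay}), and the clearing-out follows by counting scales.
\item Away from the vortices, one integration by parts identifies the limiting energy.
\item The Euclidean $r$-neighbourhood of $\Sigma_\mu$ in space-time has locally volume
$O(r^2)$. Hence $\Sigma_\mu$ is removable for closed $L^2$ forms, and $\Phi_*$ is, up to
a constant factor, a primitive of the weak limit of the normalized current.
\item Brakke's inequality comes from the positivity of one matrix of defect measures.
\end{itemize}

Several ideas are taken from earlier work. The monotonicity formula is due to Struwe and
Chen \cite{St,CS}. The strategy of an energy decay inequality used at a well-chosen scale
comes from the elliptic theory \cite{LR1,BBO}. In particular, \cite{BBO} truncates the
current so that its curl is bounded by $V_\e$, and estimates the corresponding Newtonian
potential by monotonicity. The heat potential appears in \cite{BOS1}, as a tool for
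estimating the Newtonian one. The route to rectifiability, through the dissipation measure
and Preiss' theorem, is that of \cite{BOS1}, with a covering argument modified to work at
every time; for related results on integral Brakke flows see \cite{LW}. The identification
of the stress tensor with a projection is due to \cite{AS}, and our positivity argument is
a matrix version of their Young measure argument. Section~\ref{sec:every} adapts the
semicontinuity argument of Brakke and Ilmanen \cite{Br,Il}; see also \cite{La}.

No result on the asymptotics of \eqref{pgl} is used in the proofs. Besides textbook facts
on the heat equation and on measures, we quote Karamata's Tauberian theorem, Preiss'
theorem and Allard's compactness theorem, each stated where it is needed. The auxiliary
quantitative estimates of \cite{BOS1,CC}, such as rates in $\e$ and $W^{1,p}$ bounds, are
neither needed nor recovered.

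\medskip

Section~\ref{sec:pde} contains the clearing-out. Theorems~\ref{thA}, \ref{thB}
and~\ref{thC} are proved in Sections~\ref{sec:limit}, \ref{sec:flow}
and~\ref{sec:plane} respectively.

\section{PDE estimates for \texorpdfstring{\eqref{pgl}}{(PGL)}}\label{sec:pde}

We assume \eqref{H} throughout, usually write $u,e,V$ for $u_\e,e_\e(u_\e),V_\e(u_\e)$,
and set
\[
L=|\ln\e|,\qquad m=1-|u|^2,\qquad\text{so that }m^2=4\e^2V .
\]
We identify $\mathbb C$ with $\R^2$, with scalar product $\cdot$ and determinant
$\times$. We write $\p_0=\p_t$. Greek indices run from $0$ to $d$, Latin indices from $1$
to $d$, and repeated indices are summed. The operators $\nabla$, $\Div$ and $\Delta$ act
in space. In this section, the constants $C,c>0$ depend only on $d$ and on their
subscripts.

\subsection{Statement of the clearing-out}

Let $G(x,\tau)=(4\pi\tau)^{-d/2}\exp(-|x|^2/4\tau)$. For $z=(x,t)$ and $0<\tau\le t$,
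define the weighted energy
\[
E_z(\tau)=\tau\int_{\R^d}e(y,t-\tau)\,G(x-y,\tau)\,dy .
\]
It is invariant under the parabolic rescaling $u(rx,r^2t)$, which changes $\e$ into
$\e/r$.

\begin{thm}[Clearing-out]\label{th:clear}
For each $\sigma\in(0,1)$ there is $\eta(\sigma)>0$, depending only on $\sigma$ and $d$,
with the following property. Suppose that, along a sequence $\e\to0$, we have
$z_\e\to(x,t)$ with $t>0$, and $|m(z_\e)|\ge\sigma$. Then
\[
\liminf_{\e\to0}\frac{E_{z_\e}(\tau)}{L}\ge\eta(\sigma)\qquad
\text{for every }\tau\in(0,t).
\]
\end{thm}

\subsection{Pointwise bounds and identities}

As in \cite{CC}, $u$ is the unique solution of Duhamel's formula which is bounded on
bounded time intervals (see \cite{Co}). It is smooth for $t>0$, and its derivatives are
bounded on $\R^d\times I$ for every compact $I\subset(0,+\infty)$.

\begin{lem}\label{lem:point}
We have $|u|^2\le1+\e^2/(2t)$. For $t\ge\e^2$,
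\begin{equation}\label{eq:point}
|m|\le1,\qquad|\nabla u|\le C/\e,\qquad|m|\sqrt e\le C\sqrt V .
\end{equation}
\end{lem}

\begin{proof}
The equation gives
\begin{equation}\label{eq:m}
(\p_t-\Delta)m=2|\nabla u|^2-2\e^{-2}|u|^2m .
\end{equation}
Thus $y=-m$ satisfies $(\p_t-\Delta)y\le-2y^2/\e^2$ where it is positive, while
$\e^2/(2t)$ satisfies the corresponding equality. So $(y-\e^2/(2t))_+$ is a bounded
subsolution of the heat equation. It vanishes for small $t$, hence for all $t$. For
$t\ge\e^2/2$ we now have $|u|^2\le2$ and $|(\p_t-\Delta)u|\le C/\e^2$. The interior
estimate at scale $\e$ gives $|\nabla u|\le C/\e$ for $t\ge\e^2$. Then
$\sqrt e\le C/\e$, and $|m|=2\e\sqrt V$ gives the last bound.
\end{proof}

The \emph{current} is $j_\alpha=u\times\p_\alpha u$. We write $j=(j_1,\dots,j_d)$ for its
spatial part, and likewise for other quantities with a Greek index. By \eqref{pgl},
\begin{equation}\label{eq:div}
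j_0=\Div j .
\end{equation}
We have $|u|^2|\nabla u|^2=|j|^2+\frac14|\nabla m|^2$, and \eqref{eq:m} gives
$(\p_t-\Delta)m^2=4m|\nabla u|^2-16|u|^2V-2|\nabla m|^2$. Inserting both in
$e=|u|^2e+me$, we find
\begin{equation}\label{eq:e}
e=\frac12|j|^2+m\Big(e+\frac14|\nabla u|^2\Big)-\frac1{16}(\p_t-\Delta)m^2 .
\end{equation}

Fix a smooth function $g$ on $[0,+\infty)$ with $g(s)=1/s$ for $s\ge1/2$. The truncated
current, the truncation error and the space-time curl are
\[
\hj_\alpha=g(|u|^2)\,j_\alpha,\qquad\rho_\alpha=\hj_\alpha-j_\alpha,\qquad
\Omega_{\alpha\beta}=\p_\alpha\hj_\beta-\p_\beta\hj_\alpha .
\]
Where $|u|^2\ge1/2$, we have $\hj_\alpha=\p_\alpha\theta$ for a local phase $\theta$
of $u$.

\begin{lem}\label{lem:current}
The truncated current solves
\begin{equation}\label{eq:heat}
(\p_t-\Delta)\hj_i=\Omega_{0i}-\p_k\Omega_{ki}+\p_i\rho_0-\p_i\p_k\rho_k .
\end{equation}
For $t\ge\e^2$ we have $|\rho_\alpha|\le C|m\,\p_\alpha u|$ and
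$|\Omega_{\alpha\beta}|\le C|m\,\p_\alpha u|\,|m\,\p_\beta u|$.
\end{lem}

\begin{proof}
By definition, $\p_t\hj_i=\Omega_{0i}+\p_i\hj_0$ and
$\Delta\hj_i=\p_k\Omega_{ki}+\p_i\Div\hj$. By \eqref{eq:div},
$\hj_0-\Div\hj=\rho_0-\Div\rho$, and \eqref{eq:heat} follows. The bound on $\rho_\alpha$
holds because $g(1)=1$. Finally,
$\Omega_{\alpha\beta}=2(sg(s))'|_{s=|u|^2}\;\p_\alpha u\times\p_\beta u$, and the first
factor is bounded and vanishes unless $m\ge1/2$.
\end{proof}

\subsection{Monotonicity and local energy bounds}

Let $\chi$ be a Lipschitz function and $X$ a Lipschitz vector field on $\R^d$, decaying
exponentially together with their gradients. Multiplying \eqref{pgl} by $\chi\p_tu$ and
by $X_i\p_iu$ gives, for $t>0$,
\begin{gather}
\frac d{dt}\int\chi e=-\int\chi|\p_tu|^2-\int\p_i\chi\;\p_tu\cdot\p_iu,
\label{eq:energy}\\
\int(e\,\delta_{ik}-\p_iu\cdot\p_ku)\,\p_kX_i=\int X_i\;\p_tu\cdot\p_iu .
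\label{eq:stress}
\end{gather}
Take $\chi=G(x-\cdot,\tau)$ and $X=\nabla\chi$. Since $\p_\tau G=\Delta G$ and
$\nabla^2G=\nabla G\otimes\nabla G/G-G\,\mathrm{Id}/(2\tau)$, we obtain the monotonicity
formula
\begin{equation}\label{eq:mono}
E_z'(\tau)=\int_{\R^d}\Big(V+\tau\Big|\p_tu-\frac{(y-x)\cdot\nabla u}{2\tau}\Big|^2\Big)
(y,t-\tau)\,G(x-y,\tau)\,dy\ \ge0 .
\end{equation}

These identities can be integrated down to the initial time. Indeed, for fixed $\e$,
Duhamel's formula gives $u(t)=G(\cdot,t)*u^0+O(\sqrt t)$ in $W^{1,\infty}$ as $t\to0$.
By \eqref{H}, $e(\cdot,t)$ therefore tends to $e(\cdot,0)$ in $L^1_{\rm loc}$, with
integrals over unit balls uniformly bounded.

Summing \eqref{H} over unit cubes, we get for $z=(x,t)$
\begin{equation}\label{eq:Ebound}
E_z(\tau)\le E_z(t)\le C\,(t+t^{1-d/2})\,M_0L .
\end{equation}
Since $\int_{B(x,r)}e(\cdot,t)\le Cr^{d-2}E_{(x,t+r^2)}(r^2)$, it follows that
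\begin{align}
\mu_\e^t(B(x,1))&\le C(1+t)M_0&&\text{for }t\ge0,\label{eq:mass}\\
\mu_\e^t(B(x,r))&\le C_IM_0\,(r^{d-2}+r^d)&&\text{for }t\in I,\ r>0,\label{eq:morrey}
\end{align}
where $I$ is any compact subset of $(0,+\infty)$. For $\chi\in C_c^\infty(\R^d)$,
\eqref{eq:energy} and Young's inequality give
\begin{equation}\label{eq:semi}
\frac d{dt}\int\chi^2e+\frac12\int\chi^2|\p_tu|^2\le4\int|\nabla\chi|^2e ,
\end{equation}
and hence, for all $x\in\R^d$ and $T>0$,
\begin{equation}\label{eq:diss}
\int_0^T\!\!\int_{B(x,1)}|\p_tu|^2\le C_TM_0L .
\end{equation}

\subsection{Energy decay and proof of the clearing-out}

Given $z_0=(x_0,t_0)$ and $r>0$ with $2r^2\le t_0$, set
\[
\Lambda(r)=\sup\big\{E_{(x,t)}(r^2):\ |x-x_0|\le r,\ |t-t_0|\le r^2\big\}.
\]
By \eqref{eq:mono}, $\Lambda$ is non-decreasing. The next lemma is the core of the paper.

\begin{lem}\label{lem:decay}
There are $\delta\in(0,1/4]$ and $C_0>0$, depending only on $d$, such that if
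$\e\le\delta r$, then
\[
\Lambda(\delta r)\le\frac14\Lambda(r)
+C_0\,(1+\Lambda(r))\,\big(E_{z_0}(r^2)-E_{z_0}(\delta^2r^2)\big).
\]
\end{lem}

\begin{proof}
Let $\delta\le1/4$, to be chosen at the end. Translate and rescale so that $z_0=0$, $r=1$
and $\e\le\delta$. The bounds \eqref{eq:point} then hold for $t\ge-1$. Put
\[
\Lambda=\Lambda(1),\qquad D=E_0(1)-E_0(\delta^2),\qquad
Q=B(0,1)\times(-1,-\delta^2).
\]
For a bounded function $F$ on $Q$, let
\[
PF(x,t)=\iint_{Q\cap\{s<t\}}G(x-y,t-s)F(y,s)\,dy\,ds ,
\]
so that $(\p_t-\Delta)PF=F\,\mathbf 1_Q$. With norms on the left taken over
$\R^d\times(-1,0)$, we have
\begin{equation}\label{eq:P}
\|PF\|_{p}\le\|F\|_{L^p(Q)},\qquad\|\nabla PF\|_2^2\le\int_QF\,PF,\qquad
\|\nabla^2PF\|_2\le\|F\|_{L^2(Q)} .
\end{equation}
The first bound is Young's inequality, and the others follow on multiplying the equation
by $PF$ and by $\Delta PF$.

\smallskip
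\emph{Step 1: three consequences of monotonicity.} Let
$q=V+|\p_tu+x\cdot\nabla u/(2t)|^2$. Then
\begin{equation}\label{eq:three}
\int_Qe\le C\Lambda,\qquad PV\le\Lambda\ \text{ on }Q,\qquad\int_Qq\le C_\delta D .
\end{equation}
The first holds because $\int_{B(0,1)}e(\cdot,t)\le CE_{(0,t+1)}(1)$. For the second,
integrating \eqref{eq:mono} over $0<\tau<1$ gives $PV(z)\le E_z(1)$. For the third,
integrate \eqref{eq:mono} with $z=0$ over $\delta^2<\tau<1$.

\smallskip
\emph{Step 2: the current is close to a solution of the heat equation.} By
\eqref{eq:point}, on $Q$ we have $|m\nabla u|\le C\sqrt V$ and
$|m\,\p_tu|\le C_\delta\sqrt q$. Lemma~\ref{lem:current} then gives
\[
|\Omega_{ki}|\le CV,\qquad|\Omega_{0i}|\le C_\delta\sqrt{Vq},\qquad
|\rho_k|^2\le CV,\qquad|\rho_0|^2\le C_\delta\,q .
\]
Define
\[
w_i=P\Omega_{0i}-\p_kP\Omega_{ki}+\p_iP\rho_0-\p_i\p_kP\rho_k .
\]
By the Cauchy-Schwarz inequality,
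$|P\Omega_{0i}|^2\le C_\delta\,PV\,Pq\le C_\delta\Lambda\,Pq$ on $Q$. By \eqref{eq:P},
\[
\|\nabla P\Omega_{ki}\|_2^2\le C\int_QV\,PV\le C\Lambda\int_Qq,\qquad
\|\nabla P\rho_0\|_2^2+\|\nabla^2P\rho_k\|_2^2\le C_\delta\int_Qq .
\]
Together with \eqref{eq:three}, these bounds give
\begin{equation}\label{eq:w}
\int_Q(|w|^2+V)\le C_\delta(1+\Lambda)D .
\end{equation}
By \eqref{eq:heat}, $h=\hj-w$ solves the heat equation in $Q$. As $|\hj|^2\le Ce$, the
interior estimate on the cylinders $B(x,1/2)\times(t-1/4,t)$ yields
\begin{equation}\label{eq:h}
\sup_{B(0,1/2)\times(-1/2,-\delta^2)}|h|^2\le C\int_Q|h|^2
\le C\Lambda+C_\delta(1+\Lambda)D .
\end{equation}

\smallskip
\emph{Step 3: the current controls the energy.} By \eqref{eq:point}, the middle term in
\eqref{eq:e} is at most $C\sqrt{Ve}\le e/2+CV$. Hence
\[
e\le|j|^2+CV-\tfrac18(\p_t-\Delta)m^2 .
\]
Let $z=(x,t)$ with $|x|\le\delta$ and $|t|\le\delta^2$. Fix a non-negative
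$\zeta\in C_c^\infty((2,3))$ with $\int\zeta(s)\,ds/s=1$. Evaluate the last inequality at
$(y,t-\tau)$, multiply by $\zeta(\tau/\delta^2)G(x-y,\tau)$ and integrate. By
monotonicity, the left side is at least $E_z(\delta^2)$. When we integrate by parts in
the last term, only the derivative of $\zeta$ survives, because $\p_\tau G=\Delta G$.
Since $\delta^{-2}m^2\le4V$, we obtain
\begin{equation}\label{eq:Ez}
E_z(\delta^2)\le C\int_{2\delta^2}^{3\delta^2}\!\!\int_{\R^d}
(|j|^2+V)(y,t-\tau)\,G(x-y,\tau)\,dy\,d\tau .
\end{equation}
The times $t-\tau$ occurring here lie in $(-4\delta^2,-\delta^2)$.

For $|y|<1/2$, write $j=h+w-\rho$. Use $\int G\,dy=1$ for the term $|h|^2$, and
$G\le C\delta^{-d}$ for the others. By \eqref{eq:w} and \eqref{eq:h}, this region
contributes at most $C\delta^2\Lambda+C_\delta(1+\Lambda)D$ to \eqref{eq:Ez}.

For $|y|\ge1/2$ we have $|x-y|\ge1/4$, so $G(x-y,\tau)\le C\tau\,G(x-y,2\tau)$. As
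$|j|^2+V\le Ce$, the integral over such $y$ is at most
$CE_{(x,t+\tau)}(2\tau)\le C\Lambda$. This region contributes at most $C\delta^2\Lambda$.

Taking the supremum over $z$, we get
$\Lambda(\delta)\le C\delta^2\Lambda+C_\delta(1+\Lambda)D$, with $C$ independent of
$\delta$. We choose $\delta$ so that $C\delta^2\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clear}]
Take $z_0=z_\e=(x_\e,t_\e)$, with $\e$ small. By \eqref{eq:point},
$|m(\cdot,t_\e)|\ge\sigma/2$ on $B(x_\e,c\sigma\e)$. So for $r\ge\e$,
\[
\Lambda(r)\ge\Lambda(\e)\ge E_{(x_\e,t_\e+\e^2)}(\e^2)\ge c_\sigma>0 .
\]
Let $r_k=\delta^k\sqrt{\tau/3}$, and let $N$ be the largest integer with $r_N\ge\e$. Then
$N/L\to1/|\ln\delta|$. For $0\le k<N$, put $D_k=E_{z_\e}(r_k^2)-E_{z_\e}(r_{k+1}^2)$, and
define $\kappa>0$ by $C_0(1+1/c_\sigma)\kappa=1/4$.

If $D_k\le\kappa$, Lemma~\ref{lem:decay} gives $\Lambda(r_{k+1})\le\Lambda(r_k)/2$. For
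the other indices, $\Lambda(r_{k+1})\le\Lambda(r_k)$. Now $\Lambda(r_0)=O(L)$ by
\eqref{eq:Ebound}, and $\Lambda(r_N)\ge c_\sigma$, so only $O(\ln L)$ indices satisfy
$D_k\le\kappa$. Therefore
\[
E_{z_\e}(\tau)\ge\sum_{k<N}D_k\ge\kappa\,\big(N-O(\ln L)\big),
\]
and the theorem holds with $\eta(\sigma)=\kappa/|\ln\delta|$.
\end{proof}

\section{The limiting measure and its concentration set}\label{sec:limit}

\subsection{Convergence of the time slices}\label{sec:slices}

Let $\chi\in C_c^\infty(\R^d)$ and $T>0$. By \eqref{eq:mass} and \eqref{eq:semi}, the
functions $t\mapsto\mu_\e^t(\chi^2)-C_{\chi,T}M_0t$ are uniformly bounded and
non-increasing on $[0,T]$. Apply Helly's theorem for a countable dense family of $\chi$
and all integers $T$. This gives a subsequence along which
$\mu_\e^t\rightharpoonup\mu_*^t$ for every $t\ge0$.

We fix any sequence with this property. The bounds \eqref{eq:mass} and
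\eqref{eq:morrey} pass to $\mu_*^t$, and
$\mu_\e^t\,dt\rightharpoonup\mu_*:=\mu_*^t\,dt$. The same monotonicity shows that the
one-sided limits $\mu_*^{t\pm}$ exist for $t>0$, and that
\begin{equation}\label{eq:sides}
\mu_*^{t+}\le\mu_*^t\le\mu_*^{t-},\qquad
\text{with equalities for all but countably many }t .
\end{equation}

For $z=(x,t)$ and $0<\tau<t$, let
$\cE_z(\tau)=\tau\int G(x-y,\tau)\,d\mu_*^{t-\tau}(y)$. If $z_\e=(x_\e,t_\e)\to z$, then
$E_{z_\e}(\tau+t_\e-t)/L\to\cE_z(\tau)$: all these integrals are taken at time $t-\tau$,
and their tails are uniformly small by \eqref{eq:mass}. In particular, $\cE_z$ is
non-decreasing, and the parabolic density $\Theta^P(z)=\lim_{\tau\to0}\cE_z(\tau)$ exists.
Theorem~\ref{th:clear} now says:
\begin{equation}\label{eq:clear}
\text{if }z_\e\to z\text{ and }|m(z_\e)|\ge\sigma\text{ along a subsequence, then }
\Theta^P(z)\ge\eta(\sigma).
\end{equation}

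We define $\Sigma_\mu$ as the set of $z\in\R^d\times(0,+\infty)$ for which such a
subsequence exists with $\sigma=1/2$. Equivalently, $z\notin\Sigma_\mu$ if and only if
$|m|<1/2$ on a fixed neighbourhood of $z$ for all small $\e$. Thus $\Sigma_\mu$ is closed
in $\R^d\times(0,+\infty)$, and
\begin{equation}\label{eq:lower}
\cE_z(\tau)\ge\Theta^P(z)\ge\eta_0:=\eta(1/2)\qquad\text{for }z\in\Sigma_\mu .
\end{equation}
We shall see that $\Sigma_\mu=\{\Theta^P>0\}$, which is the definition used in
\cite{CC}. Below we pass to further subsequences to construct auxiliary limits, but
$\mu_*^t$ and $\Sigma_\mu$ remain those just defined.

\subsection{Size of \texorpdfstring{$\Sigma_\mu$}{the concentration set}}

\begin{lem}\label{lem:size}
\begin{enumerate}
\item[(i)] $\cH^{d-2}(\Sigma_\mu^t\cap B(x_0,1))\le C(d)(1+t)M_0$ for all $t>0$ and
$x_0\in\R^d$.
\item[(ii)] Let $K\subset\R^d\times(0,+\infty)$ be compact, and let
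$K_r=\{z\in K:\dist(z,\Sigma_\mu)<r\}$, for the Euclidean distance of $\R^{d+1}$. Then
$K_r$ has Lebesgue measure $O(r^2)$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be small and $\psi_x(y)=\exp(-|x-y|/r)$. Since $\exp(-s^2/4)\le\exp(1-s)$,
\eqref{eq:lower} gives
\begin{equation}\label{eq:psi}
\mu_*^{t'-r^2}(\psi_x)\ge c\,r^{d-2}\qquad
\text{if }(x',t')\in\Sigma_\mu\text{ and }|x-x'|\le r,
\end{equation}
with $c=c(d)$. On the other hand, for any measure $\lambda$ on $\R^d$,
\begin{equation}\label{eq:fubini}
\int_{B(x_0,R)}\lambda(\psi_x)\,dx=\int_{\R^d}\psi_0(v)\,\lambda(B(x_0+v,R))\,dv
\le Cr^d\sup_y\lambda(B(y,R)).
\end{equation}

(i) Integrate \eqref{eq:psi} over the $r$-neighbourhood of
$\Sigma_\mu^t\cap B(x_0,1)$ in $\R^d$. By \eqref{eq:fubini} and \eqref{eq:mass}, this
neighbourhood has volume at most $C(1+t)M_0r^2$. A maximal $r$-separated subset of
$\Sigma_\mu^t\cap B(x_0,1)$ thus has at most $C(1+t)M_0r^{2-d}$ points. The balls of
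radius $r$ around them cover the set, and we let $r\to0$.

(ii) For $(x,t)\in K$, set
\[
F_\e(x,t)=\frac1L\int_{t-3r}^{t+r}\int_{\R^d}\psi_x\,(e+|\p_tu|^2)\,dy\,ds .
\]
By \eqref{eq:fubini}, \eqref{eq:mass} and \eqref{eq:diss}, $\int_KF_\e=O(r^{d+1})$
uniformly in $\e$. Let $(x,t)$ be within distance $r$ of $(x',t')\in\Sigma_\mu$, and let
$s_1=t'-r^2$. Since $|\nabla\psi_x|\le\psi_x/r$, \eqref{eq:energy} gives
\[
\mu_\e^{s_1}(\psi_x)\le\mu_\e^s(\psi_x)+r^{-1}F_\e(x,t)\qquad\text{for }s_1-r<s<s_1 .
\]
Averaging in $s$, we get $\mu_\e^{s_1}(\psi_x)\le2r^{-1}F_\e(x,t)$. By \eqref{eq:psi},
$\liminf F_\e\ge c\,r^{d-1}/2$ on $K_r$, and Fatou's lemma concludes the proof.
\end{proof}

\subsection{The diffuse part}

By \eqref{eq:mass} and \eqref{eq:diss}, we may assume that
$j_\alpha/\sqrt L\rightharpoonup a_\alpha$ weakly in
$L^2_{\rm loc}(\R^d\times(0,+\infty))$. Since $m=O(\e\sqrt L)$ in $L^2_{\rm loc}$,
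Lemma~\ref{lem:current} shows that $\rho_\alpha/\sqrt L\to0$ in $L^1_{\rm loc}$. So
$\hj_\alpha/\sqrt L$ has the same weak limit $a_\alpha$.

\begin{lem}\label{lem:phase}
There is a smooth solution $\Phi$ of the heat equation on $\R^d\times(0,+\infty)$ such
that $a_\alpha=\p_\alpha\Phi$ for $0\le\alpha\le d$.
\end{lem}

\begin{proof}
Near a point outside $\Sigma_\mu$, we have $\Omega_{\alpha\beta}=0$ for small $\e$. Hence
\begin{equation}\label{eq:closed}
\iint(a_\alpha\p_\beta\varphi-a_\beta\p_\alpha\varphi)=0
\end{equation}
for Lipschitz $\varphi$ with compact support in the complement of $\Sigma_\mu$. Now let
$\varphi$ be any test function, with support $K$. Apply \eqref{eq:closed} to
$\varphi\zeta_r$, where $\zeta_r=\min(1,(\dist(\cdot,\Sigma_\mu)/r-1)_+)$. By
Lemma~\ref{lem:size}(ii), $\zeta_r\to1$ almost everywhere, and the terms containing a
derivative of $\zeta_r$ are bounded by
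\[
C_\varphi\,r^{-1}|K_{2r}|^{1/2}\sum_\alpha\|a_\alpha\|_{L^2(K_{2r})}\longrightarrow0 .
\]
So \eqref{eq:closed} holds for all $\varphi$, and $a_\alpha=\p_\alpha\Phi$ for some
$\Phi\in H^1_{\rm loc}$. The limit of \eqref{eq:div} is $\p_t\Phi=\Delta\Phi$, and
therefore $\Phi$ is smooth.
\end{proof}

We set $\Phi_*=\Phi/\sqrt2$ and $\nu_*^t=\mu_*^t\llcorner\Sigma_\mu^t$.

\begin{prop}\label{prop:diffuse}
Outside $\Sigma_\mu$, we have $\Theta^P=0$ and $|u_\e|\to1$ locally uniformly. For every
$t>0$,
\begin{equation}\label{eq:decomp}
\mu_*^t=\tfrac12|\nabla\Phi|^2(\cdot,t)\,dx+\nu_*^t .
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be a space-time ball, relatively compact in $\R^d\times(0,+\infty)$, on which
$|m|\le\sigma\le1/2$ for all small $\e$. On $U$ we have $\hj_\alpha=\p_\alpha\theta$ and
$j=|u|^2\nabla\theta$, where $\theta$ is a phase of $u$ minus its mean value. By
Rellich's theorem, $\theta/\sqrt L$ converges strongly in $L^2(U)$ to
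$\tilde\Phi=\Phi-\text{const}$. For $\varphi\in C_c^\infty(U)$, \eqref{eq:div} gives
\[
\frac1L\iint\varphi\,j\cdot\nabla\theta
=-\frac1L\iint\theta\,(\varphi j_0+\nabla\varphi\cdot j)
\to-\iint\tilde\Phi\,\Div(\varphi\nabla\Phi)=\iint\varphi|\nabla\Phi|^2 .
\]
Since $|j|^2=(1-m)\,j\cdot\nabla\theta$ and $0\le j\cdot\nabla\theta\le|\nabla u|^2$,
identity \eqref{eq:e} implies
\[
\Big|e-\frac12\,j\cdot\nabla\theta+\frac1{16}(\p_t-\Delta)m^2\Big|\le\frac{3\sigma}2\,e .
\]
Divide by $L$ and pass to the limit in the sense of distributions. As $m^2/L\to0$
uniformly,
\begin{equation}\label{eq:sigma}
\big|\mu_*-\tfrac12|\nabla\Phi|^2\,dx\,dt\big|\le\tfrac{3\sigma}2\,\mu_*\qquad
\text{in }U .
\end{equation}

Near a point $z\notin\Sigma_\mu$ we may take $\sigma=1/2$, which gives
$\mu_*\le2|\nabla\Phi|^2\,dx\,dt$. With \eqref{eq:mass}, this shows that
$\cE_z(\tau)=O(\tau)$ for almost every small $\tau$, so $\Theta^P(z)=0$. By
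\eqref{eq:clear}, $m\to0$ locally uniformly outside $\Sigma_\mu$, along the whole
original sequence.

We may therefore take $\sigma$ arbitrarily small in \eqref{eq:sigma}, and
$\mu_*=\frac12|\nabla\Phi|^2\,dx\,dt$ outside $\Sigma_\mu$. Consequently, for every
$t>0$, both $\mu_*^{t+}$ and $\mu_*^{t-}$ equal $\frac12|\nabla\Phi|^2(\cdot,t)\,dx$
outside $\Sigma_\mu^t$. By \eqref{eq:sides}, so does $\mu_*^t$. Since $\Sigma_\mu^t$ is
Lebesgue negligible, \eqref{eq:decomp} follows.
\end{proof}

In particular, the one-sided limits $\nu_*^{t\pm}$ exist, are carried by $\Sigma_\mu^t$,
and satisfy \eqref{eq:sides}.

\subsection{Densities and rectifiability}

For a Radon measure $\lambda$ on $\R^d$, write
$\Theta(\lambda,x)=\lim_{r\to0}\lambda(B(x,r))/(\omega_{d-2}r^{d-2})$ when the limit
exists. We use two classical theorems.

\begin{itemize}
\item \emph{Karamata's theorem} \cite[\S XIII.5]{Fe}, applied to
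$s\mapsto\lambda(B(x,\sqrt s))$: if $\tau\int G(x-y,\tau)\,d\lambda(y)$ tends to
$\ell\in(0,+\infty)$ as $\tau\to0$, then $\Theta(\lambda,x)$ exists and equals $4\pi\ell$.
\item \emph{Preiss' theorem} \cite{Pr}: if $\Theta(\lambda,x)$ exists in $(0,+\infty)$
for $\lambda$-a.e.\ $x$, then $\lambda$ is carried by a $(d-2)$-rectifiable set.
\end{itemize}

\begin{lem}\label{lem:density}
For every $t>0$ and $\cH^{d-2}$-a.e.\ $x\in\Sigma_\mu^t$, we have
$\Theta(\nu_*^{t-},x)=4\pi\,\Theta^P(x,t)$.
\end{lem}

\begin{proof}
By \eqref{eq:diss}, we may assume that
$L^{-1}|\p_tu|^2\,dx\,dt\rightharpoonup\omega_*$. Fix $t$ and let
$Z(x,r)=B(x,r)\times(t-r^2,t)$. We first show that
\begin{equation}\label{eq:small}
\omega_*(Z(x,r))=o(r^{d-2})\quad\text{as }r\to0,\qquad
\text{for }\cH^{d-2}\text{-a.e. }x .
\end{equation}
Consider the set of $x\in B(0,R)$ where $\limsup r^{2-d}\omega_*(Z(x,r))>\gamma>0$. Given
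a small $r_0$, Vitali's lemma covers it by balls $B(x_i,5r_i)$ such that $r_i<r_0$, the
$B(x_i,r_i)$ are disjoint, and $\omega_*(Z(x_i,r_i))>\gamma r_i^{d-2}$. Then
\[
\gamma\sum_ir_i^{d-2}\le\omega_*\big(B(0,R+1)\times(t-r_0^2,t)\big).
\]
The sets on the right decrease to the empty set as $r_0\to0$. This proves
\eqref{eq:small}.

Let $x\in\Sigma_\mu^t$ satisfy \eqref{eq:small}. Take $\varphi\in C_c^1(B(0,R))$ with
$R>1$, and put $\varphi_r(y)=\varphi((y-x)/r)$ and $Z=Z(x,Rr)$. For $t-r^2<s<t$,
integrating \eqref{eq:energy} and letting $\e\to0$ gives
\[
|\mu_*^s(\varphi_r)-\mu_*^{t-r^2}(\varphi_r)|
\le C_\varphi\big(\omega_*(Z)+r^{-1}\omega_*(Z)^{1/2}\mu_*(Z)^{1/2}\big).
\]
By \eqref{eq:morrey}, $\mu_*(Z)=O(r^d)$. Letting $s\uparrow t$, we conclude that
\[
r^{2-d}\big(\mu_*^{t-}(\varphi_r)-\mu_*^{t-r^2}(\varphi_r)\big)\to0\qquad
\text{as }r\to0 .
\]
By \eqref{eq:morrey} again, both measures give $B(x,Rr)$ a mass $O(R^dr^{d-2})$,
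uniformly in $R\ge1$ and small $r$. The last limit therefore extends to the Gaussian
$\varphi=G(\cdot,1)$, which means that
$r^2\int G(x-y,r^2)\,d\mu_*^{t-}(y)\to\Theta^P(x,t)$. Karamata's theorem gives
$\Theta(\mu_*^{t-},x)=4\pi\Theta^P(x,t)$, and the diffuse part has zero density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Items (1), (2) and (3) are contained in Proposition~\ref{prop:diffuse} and
Lemmas~\ref{lem:size} and~\ref{lem:phase}.

Fix $t>0$. The upper density of $\nu_*^{t-}$ is bounded everywhere, by
\eqref{eq:morrey}. By Lemma~\ref{lem:density} and \eqref{eq:lower}, its density exists
and is at least $\eta_*:=4\pi\eta_0$ at $\cH^{d-2}$-a.e.\ point of $\Sigma_\mu^t$. The
standard comparison of densities with Hausdorff measure \cite[Theorem 6.9]{Ma} shows that
each of $\nu_*^{t-}$ and $\cH^{d-2}\llcorner\Sigma_\mu^t$ is bounded by a multiple of the
other. By Preiss' theorem, $\Sigma_\mu^t$ is rectifiable.

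Since $\nu_*^t\le\nu_*^{t-}$, we can write
$\nu_*^t=\Theta_*(\cdot,t)\,\cH^{d-2}\llcorner\Sigma_\mu^t$ with $\Theta_*(\cdot,t)$
bounded. On a rectifiable set, such a multiplicity coincides $\cH^{d-2}$-a.e.\ with the
density of the measure. Outside $\Sigma_\mu^t$, the density of $\mu_*^t$ is zero. With
\eqref{eq:decomp}, this proves (4). Finally, $\nu_*^t=\nu_*^{t-}$ for all but countably
many $t$, which gives the lower bound in (5).
\end{proof}

\begin{nb}\label{nb:time}
The following example, which is not used elsewhere, explains the dependence on $t$ in (2).
In $\R^3$, take $n$ planes through the origin, no three of which share a line. In the
$i$th plane, draw the circle of centre $0$ and radius $(R^2+i/2n)^{1/2}$. For large $R$, a
unit ball meets at most two of these disjoint circles. Well-prepared data for their union
thus satisfy \eqref{H} for small $\e$, with $M_0$ independent of $n$. The limiting energy
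is supported on the smooth curvature flow of the circles \cite{Lin,JS1}. At time $R^2/2$
they all lie in $B(0,1)$, and their total length is at least $n$.
\end{nb}

\section{Evolution of the concentrated energy}\label{sec:flow}

\subsection{Brakke flows}

Let $\nu$ be a $(d-2)$-rectifiable Radon measure. Denote by $\Pi(x)$ and $\Pi^\perp(x)$
the orthogonal projections onto its approximate tangent and normal spaces. We say that
$\nu$ has \emph{mean curvature} $H\in L^1_{\rm loc}(U,\nu)$ in an open set $U$ if
\begin{equation}\label{eq:H}
\int\Tr(\Pi\,\nabla X)\,d\nu=-\int H\cdot X\,d\nu\qquad
\text{for all }X\in C_c^1(U,\R^d).
\end{equation}
Let $\chi\in C_c^2(\R^d)$ be non-negative. If $\nu$ has mean curvature $H$ in
$\{\chi>0\}$ and $\int\chi|H|^2d\nu<+\infty$, set
\[
\cB(\nu,\chi)=\int_{\{\chi>0\}}\big(-\chi|H|^2+\nabla\chi\cdot\Pi^\perp H\big)\,d\nu .
\]
The integral converges because $|\nabla\chi|^2\le2\|\nabla^2\chi\|_\infty\,\chi$. In all
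other cases, set $\cB(\nu,\chi)=-\infty$.

\begin{defi}[\cite{Br,Il}]\label{def:brakke}
A family $(\nu^t)_{t>0}$ of $(d-2)$-rectifiable Radon measures is a \emph{Brakke flow}
if, for every such $\chi$ and every $t_0>0$,
\begin{equation}\label{eq:brakke}
\limsup_{t\to t_0}\frac{\nu^t(\chi)-\nu^{t_0}(\chi)}{t-t_0}\le\cB(\nu^{t_0},\chi).
\end{equation}
\end{defi}

We shall use \emph{Allard's compactness theorem} (\cite{Al}, \cite[Theorem 42.7]{Si}) in
the following form. Let $d\ge3$, and let $\nu_n$ be $(d-2)$-rectifiable measures in an
open set $U$, with densities at least $\eta_*>0$ almost everywhere. Suppose that they have
mean curvatures $H_n$ with $\sup_n\int_K|H_n|\,d\nu_n<+\infty$ for all compact
$K\subset U$, and that $\nu_n\rightharpoonup\nu$ in $U$. Then $\nu$ is rectifiable in
$U$, and
\begin{equation}\label{eq:allard}
\int f(x,\Pi_n(x))\,d\nu_n\to\int f(x,\Pi(x))\,d\nu\qquad
\text{for all }f\in C_c(U\times\R^{d\times d}).
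\end{equation}

\subsection{Mean curvature of \texorpdfstring{$\nu_*^t$}{the concentrated part} and the
integrated inequality}

\begin{prop}\label{prop:int}
For almost every $t>0$, the measure $\nu_*^t$ has a mean curvature
$H\in L^2_{\rm loc}(\nu_*^t)$ in $\R^d$, and $\Pi H=0$. For all $0<t_1<t_2$ and all
non-negative $\chi\in C_c^2(\R^d)$,
\begin{equation}\label{eq:int}
\nu_*^{t_2}(\chi)-\nu_*^{t_1}(\chi)\le\int_{t_1}^{t_2}\cB(\nu_*^t,\chi)\,dt .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the defect matrix.} Let $\nu_*=\nu_*^t\,dt$. Along a subsequence, define
measures $\lambda_{\alpha\beta}$ on $\R^d\times(0,+\infty)$ by
\[
L^{-1}\,\p_\alpha u\cdot\p_\beta u\;dx\,dt\ \rightharpoonup\
\p_\alpha\Phi\,\p_\beta\Phi\;dx\,dt+\lambda_{\alpha\beta}.
\]
For $\xi\in\R^{d+1}$, Lemma~\ref{lem:point} gives
$(\xi_\alpha j_\alpha)^2\le(1+\e^2/2t)\,|\xi_\alpha\p_\alpha u|^2$. Since
$j_\alpha/\sqrt L\rightharpoonup\p_\alpha\Phi$, weak lower semicontinuity shows that the
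matrix $(\lambda_{\alpha\beta})$ is positive semi-definite. Moreover,
$|\nabla u|^2\le2e$ and \eqref{eq:decomp} give $\sum_i\lambda_{ii}\le2\nu_*$.

Positivity implies that all entries other than $\lambda_{00}$ vanish on
$\nu_*$-negligible sets. Write $\lambda_{ik}=S_{ik}\nu_*$ and $\lambda_{0i}=-H_i\nu_*$,
and let $\gamma\nu_*$ be the absolutely continuous part of $\lambda_{00}$. Then,
$\nu_*$-almost everywhere,
\begin{equation}\label{eq:psd}
S\ge0,\qquad\Tr S\le2,\qquad
\gamma-2H\cdot\xi+S\xi\cdot\xi\ge0\quad\text{for all }\xi\in\R^d .
\end{equation}

\smallskip
\emph{Step 2: identification of $S$ and $H$.} The function $\Phi$ satisfies
\eqref{eq:energy} and \eqref{eq:stress} with $e=\frac12|\nabla\Phi|^2$, for compactly
supported $\chi$ and $X$. Integrate \eqref{eq:stress} against a test function of time,
pass to the limit, and subtract the identity for $\Phi$. Using a countable dense family of
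fields $X$, we find that for almost every $t$,
\begin{equation}\label{eq:S}
\int\Tr\big((\mathrm{Id}-S)\nabla X\big)\,d\nu_*^t=-\int H\cdot X\,d\nu_*^t\qquad
\text{for all }X\in C_c^1(\R^d,\R^d).
\end{equation}
At $\nu_*^t$-a.e.\ point $x$, the measure $\nu_*^t$ has a tangent plane $T$ with positive
finite multiplicity, and $x$ is a Lebesgue point of $S$ and $H$. At such a point, insert
$X(y)=r^{3-d}\varphi((y-x)/r)\,\xi$ in \eqref{eq:S}, with $\varphi\in C_c^1(\R^d)$ and
$\xi\in\R^d$. The right side is $O(r)$, so letting $r\to0$ gives
\[
(\mathrm{Id}-S(x))\int_T\nabla\varphi\,d\cH^{d-2}=0 .
\]
For $v\in T^\perp$, the choice $\varphi(y)=(v\cdot y)\psi(y)$ with $\int_T\psi=1$ gives
$Sv=v$. So $S$ has the eigenvalue $1$ on the two-dimensional space $T^\perp$. As $S\ge0$
and $\Tr S\le2$, it follows that $S=\Pi^\perp$.

Now \eqref{eq:S} says that $H$ is the mean curvature of $\nu_*^t$. In \eqref{eq:psd},
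arbitrary tangent vectors $\xi$ give $\Pi H=0$, and then $\xi=H$ gives $\gamma\ge|H|^2$.
Thus $\lambda_{00}\ge|H|^2\nu_*$, and in particular $H\in L^2_{\rm loc}(\nu_*)$.

\smallskip
\emph{Step 3: the inequality.} Integrate \eqref{eq:energy} over $(t_1,t_2)$, divide by
$L$, and let $\e\to0$. The integral of $\chi|\p_tu|^2$ is lower semicontinuous. The mixed
term converges, since by \eqref{eq:mass} and \eqref{eq:diss} a time interval of length
$\ell$ contributes $O(\sqrt\ell)$ to it, uniformly in $\e$. After subtracting the identity
for $\Phi$, we obtain
\[
\nu_*^{t_2}(\chi)-\nu_*^{t_1}(\chi)\le-\int_{\R^d\times(t_1,t_2)}\chi\,d\lambda_{00}
+\int_{\R^d\times(t_1,t_2)}\nabla\chi\cdot H\,d\nu_* .
\]
By Step 2, this implies \eqref{eq:int}.
\end{proof}

\subsection{Brakke's inequality at every time}\label{sec:every}

\begin{proof}[Proof of Theorem~\ref{thB}]
If $d=2$, then $\Pi=0$, so every $\nu_*^t$ has zero mean curvature and
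$\cB(\nu_*^t,\chi)=0$. In this case \eqref{eq:int} implies \eqref{eq:brakke} at once.

Let $d\ge3$. Fix $\chi$ and $t_0$, and write $U=\{\chi>0\}$ and $\nu=\nu_*^{t_0}$.
Constants may now depend on $\chi$, $t_0$ and $M_0$. Call $s$ \emph{good} if the first
assertion of Proposition~\ref{prop:int} and the lower bound of Theorem~\ref{thA}(5) hold
at time $s$. Almost every $s$ is good, and for good $s$ near $t_0$, Young's inequality
gives
\begin{equation}\label{eq:coercive}
\cB(\nu_*^s,\chi)\le C-\frac12\int\chi|H|^2\,d\nu_*^s .
\end{equation}

\emph{Step 1: choice of times.} Let $\bar D$ be the left side of \eqref{eq:brakke}. By
\eqref{eq:int} and \eqref{eq:coercive}, $\bar D<+\infty$, and we may assume that
$\bar D>-\infty$. Choose $t_n\to t_0$, all on the same side of $t_0$, along which the
difference quotients tend to $\bar D$. Then $\nu_*^{t_n}(\chi)\to\nu(\chi)$. By
\eqref{eq:sides}, the limit of $\nu_*^t$ from that side therefore coincides with $\nu$
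in~$U$.

By \eqref{eq:int}, there is a good time $s_n$ strictly between $t_0$ and $t_n$ at which
$\cB(\nu_*^{s_n},\chi)$ is at least the $n$th quotient. Set $\nu_n=\nu_*^{s_n}$. Using
\eqref{eq:coercive} and passing to a subsequence, we have
\[
\nu_n\rightharpoonup\nu\ \text{ in }U,\qquad\bar D\le\liminf\cB(\nu_n,\chi),\qquad
\int\chi|H_n|^2\,d\nu_n\to\ell<+\infty .
\]
Thus Allard's theorem applies in $U$.

\smallskip
\emph{Step 2: the quadratic term.} Let $X\in C_c^1(U,\R^d)$. Since $H_n$ is normal,
\eqref{eq:H} and \eqref{eq:allard} give
\[
\Big|\int\Tr(\Pi\,\nabla X)\,d\nu\Big|=\lim\Big|\int H_n\cdot\Pi_n^\perp X\,d\nu_n\Big|
\le\ell^{1/2}\Big(\int\chi^{-1}|\Pi^\perp X|^2\,d\nu\Big)^{1/2}.
\]
By the Riesz representation theorem, $\nu$ has a normal mean curvature $H$ in $U$, with
$\int\chi|H|^2d\nu\le\ell$. Furthermore, $\int H_n\cdot X\,d\nu_n\to\int H\cdot X\,d\nu$
for all such $X$.

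\smallskip
\emph{Step 3: the linear term.} The field $\nabla\chi$ is not compactly supported in $U$,
so we cut it off. Let $\beta$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and
to $1$ on $[2,+\infty)$, and put $\beta_a=\beta(\chi/a)$ for $a>0$. Step 2 applies to
$\beta_a\nabla\chi$. For the remainder, \eqref{eq:H} in $\R^d$ gives
\[
\int(1-\beta_a)\nabla\chi\cdot H_n\,d\nu_n
=-\int(1-\beta_a)\Tr(\Pi_n\nabla^2\chi)\,d\nu_n
+\frac1a\int\beta'(\chi/a)\,|\Pi_n\nabla\chi|^2\,d\nu_n .
\]
We have $\nabla^2\chi\ge0$ on $\{\chi=0\}$. By compactness, the first term is therefore
bounded above by $o(1)$ as $a\to0$, uniformly in $n$. Since $|\nabla\chi|^2\le C\chi$,
the upper limit in $n$ of the second term is at most $C\nu(\{a\le\chi\le2a\})$, which
tends to $0$ with $a$. Letting $n\to\infty$ and then $a\to0$, we obtain
$\limsup\int\nabla\chi\cdot H_n\,d\nu_n\le\int_U\nabla\chi\cdot H\,d\nu$. Hence
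\[
\bar D\le-\ell+\int_U\nabla\chi\cdot H\,d\nu\le\cB(\nu,\chi).\qedhere
\]
\end{proof}

\section{Point vortices in the plane}\label{sec:plane}

\begin{proof}[Proof of Theorem~\ref{thC}]
Since $\cB(\nu_*^t,\chi)=0$ when $d=2$, \eqref{eq:int} shows that $t\mapsto\nu_*^t$ is
non-increasing. The same is then true of $t\mapsto\nu_*^{t-}$. As $\cH^0$ is the counting
measure, Lemma~\ref{lem:density} and \eqref{eq:lower} show that $\Sigma_\mu^t$ is exactly
the set of atoms of $\nu_*^{t-}$. Hence $\Sigma_\mu^t\subset\Sigma_\mu^s$ for $0<s<t$.

Let $\{b_i\}=\bigcup_{t>0}\Sigma_\mu^t$. This is a monotone union as $t\downarrow0$, so
Theorem~\ref{thA}(2) shows that it has at most $CM_0$ points in any unit disc. Finally,
$\nu_*^t=\sum_i\sigma_i(t)\delta_{b_i}$, where $\sigma_i(t)=\nu_*^t(\{b_i\})$ is
non-increasing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} \textsc{W. K. Allard}. On the first variation of a varifold.
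\emph{Ann. of Math.} \textbf{95} (1972), 417--491.

\bibitem{AS} \textsc{L. Ambrosio and H. M. Soner}. A measure theoretic approach to higher
codimension mean curvature flows. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}
\textbf{25} (1997), 27--49.

\bibitem{BBO} \textsc{F. Bethuel, H. Brezis, and G. Orlandi}. Asymptotics for the
Ginzburg-Landau equation in arbitrary dimensions. \emph{J. Funct. Anal.} \textbf{186}
(2001), 432--520.

\bibitem{BOS1} \textsc{F. Bethuel, G. Orlandi, and D. Smets}. Convergence of the
parabolic Ginzburg-Landau equation to motion by mean curvature. \emph{Ann. of Math.}
\textbf{163} (2006), 37--163.

\bibitem{BOS2} \textsc{F. Bethuel, G. Orlandi, and D. Smets}. Collisions and phase-vortex
interactions in dissipative Ginzburg-Landau dynamics. \emph{Duke Math. J.} \textbf{130}
(2005), 523--614.

\bibitem{Br} \textsc{K. Brakke}. The motion of a surface by its mean curvature. Princeton
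University Press, 1978.

\bibitem{CS} \textsc{Y. Chen and M. Struwe}. Existence and partial regularity results for
the heat flow for harmonic maps. \emph{Math. Z.} \textbf{201} (1989), 83--103.

\bibitem{Col} \textsc{A. Colinet}. Structural descriptions of limits of the parabolic
Ginzburg-Landau equation on closed manifolds. arXiv:2107.13582 (2021).

\bibitem{Co} \textsc{D. Côte}. Unbounded solutions to defocusing parabolic systems.
\emph{Differential Integral Equations} \textbf{28} (2015), 899--940.

\bibitem{CC} \textsc{D. Côte and R. Côte}. Limiting motion for the parabolic
Ginzburg-Landau equation with infinite energy data. arXiv:1512.00175 (2015).

\bibitem{Fe} \textsc{W. Feller}. An introduction to probability theory and its
applications, Vol.~II, second edition. Wiley, 1971.

\bibitem{Il} \textsc{T. Ilmanen}. Elliptic regularization and partial regularity for
motion by mean curvature. \emph{Mem. Amer. Math. Soc.} \textbf{108} (1994), no.~520.

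\bibitem{JS1} \textsc{R. L. Jerrard and H. M. Soner}. Scaling limits and regularity
results for a class of Ginzburg-Landau systems. \emph{Ann. Inst. H. Poincaré Anal. Non
Linéaire} \textbf{16} (1999), 423--466.

\bibitem{JS2} \textsc{R. L. Jerrard and H. M. Soner}. The Jacobian and the
Ginzburg-Landau energy. \emph{Calc. Var. PDE} \textbf{14} (2002), 151--191.

\bibitem{La} \textsc{A. Lahiri}. Equality of the usual definitions of Brakke flow.
arXiv:1705.08789 (2017).

\bibitem{Lin} \textsc{F. H. Lin}. Complex Ginzburg-Landau equations and dynamics of
vortices, filaments, and codimension-2 submanifolds. \emph{Comm. Pure Appl. Math.}
\textbf{51} (1998), 385--441.

\bibitem{LR1} \textsc{F. H. Lin and T. Rivière}. Complex Ginzburg-Landau equations in
high dimensions and codimension two area minimizing currents. \emph{J. Eur. Math. Soc.}
\textbf{1} (1999), 237--311.

\bibitem{LR2} \textsc{F. H. Lin and T. Rivière}. A quantization property for moving line
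vortices. \emph{Comm. Pure Appl. Math.} \textbf{54} (2001), 825--850.

\bibitem{LW} \textsc{Y. T. Liu and M. Workman}. Parabolic rectifiability of the Brakke
flow. arXiv:2606.22441 (2026).

\bibitem{Ma} \textsc{P. Mattila}. Geometry of sets and measures in Euclidean spaces.
Cambridge University Press, 1995.

\bibitem{Pr} \textsc{D. Preiss}. Geometry of measures in $\R^n$: distribution,
rectifiability, and densities. \emph{Ann. of Math.} \textbf{125} (1987), 537--643.

\bibitem{Si} \textsc{L. Simon}. Lectures on geometric measure theory. Proc. Centre Math.
Anal. Austral. Nat. Univ. \textbf{3}, Canberra, 1983.

\bibitem{St} \textsc{M. Struwe}. On the evolution of harmonic maps in higher dimensions.
\emph{J. Differential Geom.} \textbf{28} (1988), 485--502.

\bibitem{Wa} \textsc{C. Wang}. On moving Ginzburg-Landau vortices.
\emph{Comm. Anal. Geom.} \textbf{12} (2004), 1185--1199.

\end{thebibliography}
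\end{document}
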